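# Three Functions Are Necessary and Sufficient: A Local Proof Rule for Almost-Sure Termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majumdar and Sathiyanarayana gave a sound and relatively complete proof rule for almost-sure termination of programs with discrete probabilistic choice and bounded demonic nondeterminism. Their rule asks for a supermartingale, a variant, and infinitely many global bounds, one pair for each sublevel set of the supermartingale. We remove the global bounds. Our rule asks for three functions that satisfy one fixed, quantifier-free linear condition on their values and one-step expectations. It is sound and relatively complete, and its certificates can be taken rational-valued and computable. We also prove that three is optimal: no sound rule that bounds the expectations of two functions in terms of their current values is complete. A modification of our rule is complete for continuous distributions.

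## 1 Introduction

A deterministic program terminates exactly when it has a ranking function. This characterization is *local*: one fixed inequality is checked at each step, and nothing else is required. We ask for a characterization of this kind for *almost-sure termination* (AST), the property that a probabilistic program halts with probability 1 under every scheduler.

The standard local rules use ranking supermartingales [3] and their lexicographic extension [2]. Both fail on the symmetric random walk. Majumdar and Sathiyanarayana [8] obtained a relatively complete rule by pairing a supermartingale $V$ with a variant $U$. It has a global premise: *for every $r$ there exist* a bound on $U$ and a positive lower bound on the probability that $U$ decreases, valid *at all states* with $V\le r$. This premise is how their rule accommodates arbitrarily slow termination. We show that one additional function can replace it.

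#### A Local Rule

Our rule asks for non-negative functions $f_0,f_1,f_2$, indexed modulo 3. Its only condition is:

> whenever $f_i<\min(f_0,f_1,f_2)+1$, the triple $(f_i,f_{i+1},f_{i+2})$ decreases lexicographically in expectation.

**Theorem A.** *This rule is sound and complete for AST of finitely branching systems. Every AST program in the model of [8] has a certificate that is rational-valued and computable on its reachable states. In particular, the rule is complete relative to arithmetic.*

#### Optimality

A *drift rule* is any fixed condition on the values and one-step expectations of $k$ non-negative functions that remains true when the expectations are lowered. It need not be linear, continuous, or even definable. It is *normalized* if it admits only values $\ge1$ at non-terminal states. Our rule and those of [2, 3] are drift rules, and can be normalized by adding a constant to certificates.

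**Theorem B.** *Let $\Phi$ be a sound drift rule for $k$ functions.*

1. *If $k\le2$, some finitely branching AST system has no $\Phi$-certificate. If $\Phi$ is semialgebraic over $\mathbb Q$, the system can be taken computable.*
2. *Suppose $\Phi$ is normalized, and that $k\le2$ or $\Phi$ is convex. Then one fixed four-line program, with a suitable choice of its exit probabilities, is AST and has no $\Phi$-certificate.*

Thus the least number of functions in a complete drift rule is exactly three.

#### Other Related Work

The rule of McIver et al. [9], proved complete in [8], and the rule of Kenyon-Roberts and Ong [4] use antitone progress functions chosen for the program at hand. Labbadi et al. [7] prove completeness of a drift-and-variant rule for Markov processes on general state spaces, again bounding the variant by a function of the drift. Recent complete certificates for temporal properties [1, 5] use such rules as components and inherit their global premises.

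Kura and Unno [6] obtain a complete local rule for Markov chains by letting certificates take *distributions* as values. They also show that their lexicographic certificates fall short of completeness. To our knowledge, no explicit complete drift rule with finitely many real-valued functions of the program state was known.

We take the lexicographic condition from Agrawal, Chatterjee and Novotný [2]. Building an unbounded supermartingale from escape probabilities is an idea of Mertens, Samuel-Cahn and Zamir [10], adapted to programs in [8].

*Contributions.*

1. We strengthen the qualitative completeness theorem of [8] to a local linear rule with computable certificates (Sections 3.2 and 3.3).
2. We extend the rule to arbitrary distributions with bounded nondeterminism (Section 3.4).
3. We prove the matching lower bound, and rule out normalized convex rules in every dimension (Section 4).

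## 2 Probabilistic Programs

### 2.1 Systems and Semantics

A *system* has a state space $S$, an initial state $s_0$, and an absorbing terminal state $\bot\ne s_0$. Each $s\neq\bot$ has a finite non-empty set $\mathrm{Act}(s)$ of distributions on $S$. A scheduler picks one at each step, possibly at random and using the history. This produces a run $X_0,X_1,\dots$. We let $\mathcal F_n$ record the history up to $X_n$, including the distribution picked there. The system is AST if it reaches $\bot$ almost surely under every scheduler.

We consider two kinds of system.

- A *finitely branching* system has countably many states and finitely supported distributions. It is *computable* if its probabilities are rational and $\mathrm{Act}$ is computable.
- A *general* system has a measurable state space and $\mathrm{Act}(s)=\{P_1(s,\cdot),\dots,P_d(s,\cdot)\}$ for Markov kernels $P_i$. All sets, functions and schedulers are then required to be measurable.

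The control flow graphs of [8] define computable finitely branching systems, with nondeterministic states offering point distributions.

An *invariant* is a set $\mathsf{Inv}\ni s_0,\bot$ such that $\mu(\mathsf{Inv})=1$ for all non-terminal $s\in\mathsf{Inv}$ and $\mu\in\mathrm{Act}(s)$. **Functions on states are finite, non-negative, and zero at $\bot$.** Formulas defining them refer to non-terminal states. We write $\mu f=\int f\,d\mu$.

A function $f$ is a *supermartingale* if $\mu f\le f(s)$ for all such $s$ and $\mu$. It *ranks* a non-terminal state $s$ if $\mu f\le f(s)-1$ for all $\mu\in\mathrm{Act}(s)$. Sums and pointwise minima of supermartingales are supermartingales.

We use a standard localization of Doob's convergence theorem (compare [11]).

**Lemma 2.1.** *Let $Y_n,D_n$ be finite, non-negative and adapted. Almost surely, if $\mathbb E[Y_{n+1}\mid\mathcal F_n]\le Y_n-D_n$ for all large $n$, then $Y_n$ has a finite limit and $\sum D_n<\infty$.*

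*Proof.* Fix integers $N,K$, and let $\tau$ be the first $n\ge N$ at which the inequality fails. On $\{Y_N\le K\}$, the process $Y_{n\wedge\tau}+\sum_{N\le l<n\wedge\tau}D_l$, for $n\geq N$, is a non-negative supermartingale. It therefore has a finite limit almost surely. This gives the claim on $\{Y_N\le K,\ \tau=\infty\}$. Take the union over $N$ and $K$. ∎

### 2.2 The Unrolling Lemma

Define $h_0=1$ and $h_{n+1}(s)=\max_{\mu\in\mathrm{Act}(s)}\mu h_n$. Then $h_n(s)$ is the largest probability of surviving $n$ steps from $s$. The sequence is non-increasing, so each $h_n$ is a supermartingale. The following is a form of the unrolling lemma used in [8].

**Lemma 2.2.** *In an AST system, $h_n(s_0)\to0$. If the system is finitely branching, then $h_n(s)\to0$ at every reachable state.*

*Proof.* Let $h=\lim h_n$. Dominated convergence and finiteness of $\mathrm{Act}(s)$ give $h(s)=\max_\mu\mu h$. Under the scheduler that picks the first maximizer,
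$$h(s_0)=\mathbb E\,h(X_n)\le\mathbb P(X_n\ne\bot)\to0.$$
In the finitely branching case, $h(s)=0$ forces $h=0$ at every successor of $s$. ∎

### 2.3 Assertion Language

As in [8], assertions are first-order formulas over $(\mathbb Q,+,\times,<)$. A rule is *relatively complete* if every AST program has a certificate definable in this language. Since $\mathbb N$ is definable in $\mathbb Q$ [12], every computably enumerable relation on $\mathbb Q$ is definable.

## 3 Almost-Sure Termination

### 3.1 The Lexicographic Rule

Following [2], we say that $(f,f',f'')$ *decreases lexicographically* at $(s,\mu)$ if one of the following holds:

- $\mu f\le f(s)-1$;
- $\mu f\le f(s)$ and $\mu f'\le f'(s)-1$;
- $\mu f\le f(s)$, $\mu f'\le f'(s)$ and $\mu f''\le f''(s)-1$.

Longer tuples are treated in the same way. The rule of [2] asks for a tuple that decreases everywhere in one fixed order.

No such tuple exists for the symmetric walk on $\mathbb N$ absorbed at $0$. Its first component would be concave and non-negative, so it could rank only finitely many states. Beyond those states the second component would be concave, and so on.

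### 3.2 Our Rule

We let the values of the functions determine their order.

> **Proof Rule 1: Cyclic Rule for AST.** Find an invariant $\mathsf{Inv}$ and functions $f_0,f_1,f_2$ on it. Put $m=\min(f_0,f_1,f_2)$, and call $i$ *active* at $s$ if $f_i(s)<m(s)+1$.
>
> For every non-terminal $s\in\mathsf{Inv}$, every $\mu\in\mathrm{Act}(s)$ and every active $i$, check that $(f_i,f_{i+1},f_{i+2})$ decreases lexicographically at $(s,\mu)$.

The premise is a fixed Boolean combination of linear inequalities in the six numbers $f_i(s)$ and $\mu f_i$. A run could conceivably change the order forever and so avoid making progress. The margin of 1 in the definition of activity prevents this.

**Lemma 3.1 (Soundness).** *Rule 1 is sound.*

*Proof.* If $i$ is active at $s$, then $\mu f_i\le f_i(s)$. Choosing $i$ with $f_i(s)=m(s)$ shows that $m$ is a supermartingale.

The function $c_i=\min(f_i,m+1)$ is also a supermartingale. If $i$ is active, then $\mu c_i\le\mu f_i\le f_i(s)=c_i(s)$. Otherwise, $\mu c_i\le\mu m+1\le m(s)+1=c_i(s)$.

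Fix a scheduler. The remaining statements hold for almost every non-terminating run. By Lemma 2.1, each difference $c_i(X_n)-m(X_n)$ converges. Some $i$ attains the minimum infinitely often, so its difference converges to $0$. This $i$ is therefore active from some time on.

Apply Lemma 2.1 to $f_i(X_n)$, with $D_n$ the indicator that $f_i$ falls by at least 1 in expectation. The first lexicographic alternative then holds only finitely often. Hence $f_{i+1}$ is eventually non-increasing in expectation, and the same argument shows that the second alternative holds only finitely often. So the third holds at all large times, which contradicts Lemma 2.1 for $f_{i+2}(X_n)$. Non-terminating runs therefore have probability zero. ∎

### 3.3 Completeness

Call a supermartingale $V$ *exhausting* if, for every integer $r\ge1$, some bounded supermartingale $G_r$ ranks all non-terminal states with $V<r$. It suffices that $h_N\le\frac12$ on $\{V<r\}$ for some $N$ depending on $r$. Indeed,
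$$G_r=2\sum_{n<N}h_n\quad\text{satisfies}\quad G_r\le2N,\qquad \mu G_r\le G_r(s)-2\bigl(1-h_N(s)\bigr).\tag{1}$$

We first construct an exhausting supermartingale. Where [8, 10] take an infinite sum, we take a minimum, which keeps the values rational.

**Lemma 3.2.** *A finitely branching AST system has an exhausting supermartingale $V$ on its reachable states, with finite sublevel sets, such that $V(s')\le V(s)+1$ for every transition $s\to s'$. If the system is computable, then $V$, the $G_r$, and integer bounds on the $G_r$ can be taken rational-valued and computable, uniformly in $r$.*

*Proof.* Let $S_d$ be the finite set of non-terminal states reachable in at most $d$ steps. Put $d_0=n_0=0$. For $k\ge1$, use Lemma 2.2 to choose $n_k$ with $h_{n_k}\le\frac12$ on $S_{d_{k-1}+1}$, and put $d_k=d_{k-1}+1+n_k$. Let $F_k=S_{d_k}$.

Define $e_k$ by the same $n_k$ rounds of recursion as $h_{n_k}$, but hold the value at 1 on non-terminal states outside $F_k$. The iterates are non-increasing, so $e_k$ is a supermartingale with values in $[0,1]$. For $k\geq1$, it equals $h_{n_k}$ on $S_{d_{k-1}+1}$, because $n_k$ steps from that set cannot leave $F_k\cup\{\bot\}$. Set
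$$V(s)=\min\{k/2+e_k(s): s\in F_k\}.$$
If $\kappa$ is least with $s\in F_\kappa$, then $V(s)\ge\kappa/2$, and the minimum is attained at $\kappa$ or $\kappa+1$.

Let $k$ attain the minimum at $s$. We claim that every successor $s'$ satisfies $V(s')\le k/2+e_k(s')$. This is immediate for $s'\in F_k\cup\{\bot\}$. Any other successor lies in $S_{d_k+1}$, so
$$V(s')\le(k+1)/2+1/2=k/2+e_k(s').$$
The claim gives both $\mu V\le V(s)$ and $V(s')\le V(s)+1$.

The non-terminal states with $V<r$ lie in the finite set $F_{2r}$. Lemma 2.2 and (1) therefore supply $G_r$. For a computable system, each choice above is made by a terminating search in rational arithmetic. ∎

Next we assemble the infinitely many $G_r$ into three functions. We form supermartingales $W_j$ with increasing offsets and decreasing slopes in $V$, so that each eventually exceeds the next. Only three consecutive $W_j$ are needed at any state. Once $W_j$ is no longer active, its coordinate can be reused for $W_{j+3}$.

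**Lemma 3.3 (Assembly).** *Let $V$ be an exhausting supermartingale on an invariant of a system of either kind. There are functions $f_0,f_1,f_2$ and a set of pairs of states, called* long, *such that:*

1. *$m=\min_i f_i$ is a supermartingale;*
2. *every long pair $(s,s')$ has $V(s')>V(s)+1$ and $m(s')>m(s)+1$;*
3. *the premise of Rule 1 holds when each $\mu f_i$ is replaced by the integral over those $s'$ for which $(s,s')$ is not long.*

*Proof.* Let $K_r$ be an integer bound on $G_r$. Start with $W_0=1+V$, $W_1=1+V/2$, $b_0=b_1=1$ and $r_0=0$. For $j\ge0$, define
$$
\begin{aligned}
q_j&=r_j+2^{j+1}(b_{j+1}+1),\\
r_{j+1}&=2^{j+1}(q_j+3),\\
W_{j+2}&=b_{j+1}+r_{j+1}+1+G_{r_{j+1}}+2^{-j-2}V,\\
b_{j+2}&=b_{j+1}+r_{j+1}+1+K_{r_{j+1}}.
\end{aligned}
$$
Each $W_j$ is a supermartingale with $2^{-j}V\le W_j\le b_j+2^{-j}V$. The $b_j$ are non-decreasing, and $r_j<q_j<r_{j+1}$. At non-terminal states we obtain:

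- **(W1)** $W_{j+2}$ ranks every state with $V<r_{j+1}$.
- **(W2)** If $V<r_{j+1}$ and $l\le j+1$, then $W_{j+2}\ge W_l+1$.
- **(W3)** If $V\ge q_j$, then $W_j\ge W_{j+1}+1$.

*Zone $j$* consists of the non-terminal states with $r_j\le V<r_{j+1}$. On zone $j$, define
$$f_{n\bmod3}=W_n\qquad(n=j,\ j+1,\ j+2).$$
Call $(s,s')$ long if $V(s)<q_j$ and $V(s')\ge r_{j+1}$ for some $j$.

*Claim 1.* On zone $j$, (W3) gives $W_l>W_j$ for $l<j$, and (W2) gives $W_l>W_j$ for $l\ge j+2$. Hence $m=\min_{l\ge0}W_l$, which is a supermartingale.

*Claim 2.* Let $j$ witness that $(s,s')$ is long. The inequality for $V$ follows from $r_{j+1}>q_j+1$. Also, $m(s)\le W_0(s)<q_j+1$. For $l\le j+1$ we have $W_l(s')\ge2^{-j-1}r_{j+1}=q_j+3$. For $l\ge j+2$ we have $W_l(s')\ge r_{j+1}$. Thus $m(s')\ge q_j+3$.

*Claim 3.* First observe that
$$f_{n\bmod3}\le W_n\quad\text{on zone }l,\text{ for all }n\ge l.\tag{2}$$
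For $n\le l+2$ this is an equality. For $n\ge l+3$, the left side is $W_{n'}$ with $n'<n$, and (W2) applies because $V<r_{l+1}\le r_{n-1}$.

Let $s$ lie in zone $j$, and integrate only over successors $s'$ for which $(s,s')$ is not long. Since $V(s)<q_{j+1}$, these are terminal or lie in zones $\le j+1$. By (2) and (W1), $f_{j+1}$ does not increase in expectation and $f_{j+2}$ falls by at least 1. There are two cases.

- If $V(s)<q_j$, the non-terminal successors lie in zones $\le j$. By (2), $f_j$ does not increase in expectation either. The triple then decreases lexicographically in every order.
- If $V(s)\ge q_j$, then (W2) and (W3) show that only $j+1$ is active. The triple $(f_{j+1},f_{j+2},f_j)$ satisfies the second alternative. ∎

**Proof of Theorem A.** Soundness is Lemma 3.1. For completeness, let $\mathsf{Inv}$ be the set of reachable states, and apply Lemma 3.3 to the function $V$ of Lemma 3.2. No transition is long, so the premise of Rule 1 holds as stated.

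For a computable system, the construction is effective and rational-valued. The invariant and the graphs of the $f_i$ are computably enumerable, so they are definable in the assertion language. ∎

**Example 3.4 (Random Walk).** For the symmetric walk on $\mathbb N$, take $V(x)=x$ and $G_r(x)=r^2-\max(r-x,0)^2$. The function $G_r$ is bounded and concave, and it ranks the states $0<x<r$. Lemma 3.3 gives three explicit piecewise quadratic functions that satisfy Rule 1.

### 3.4 Arbitrary Distributions

A distribution with infinite support may jump across arbitrarily many zones. Since $m$ converges, large jumps occur only finitely often, and the rule can disregard them.

> **Proof Rule 2: Cyclic Rule for General Systems.** Find $\mathsf{Inv}$ and $f_0,f_1,f_2$ such that $m=\min_if_i$ is a supermartingale, and the premise of Rule 1 holds with $\mu f_i$ replaced by $\int_{\{m\le m(s)+1\}}f_i\,d\mu$.

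**Theorem 3.5.** *A general system is AST if and only if it has a measurable certificate for Rule 2.*

*Proof.* Suppose a certificate exists. Let $J_0=1$, and let $J_n$ indicate that $m(X_n)\le m(X_{n-1})+1$. As $m(X_n)$ converges, almost surely $J_n=1$ for all large $n$. The proof of Lemma 3.1 now applies, with Lemma 2.1 used for $J_nc_i(X_n)$ and $J_nf_i(X_n)$.

Conversely, suppose the system is AST. Choose $n_1<n_2<\cdots$ with $h_{n_k}(s_0)\le2^{-k}$. Put $V=\sum_kh_{n_k}$ and $\mathsf{Inv}=\{V<\infty\}$. Monotone convergence gives $\mu V\le V(s)$, so $\mathsf{Inv}$ is an invariant. Since $kh_{n_k}\le V$, we have $h_{n_{2r}}\le\frac12$ on $\{V<r\}$. Thus $V$ is exhausting. Lemma 3.3 gives a certificate, because the restricted integral omits every long pair. ∎

## 4 Two Functions Do Not Suffice

### 4.1 Drift Rules and Cost Relations

Inequalities, exponentials, logarithms and addition of scalars act on vectors coordinatewise. We write $|y|$ for the maximum norm and $\min y$ for the least coordinate.

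**Definition 4.1.** A *drift rule* is a set $\Phi\subseteq[0,\infty)^k\times[0,\infty)^k$ such that $(y,z)\in\Phi$ and $0\le z'\le z$ imply $(y,z')\in\Phi$. A *$\Phi$-certificate* is a map $f:\mathsf{Inv}\to[0,\infty)^k$ on an invariant, with $(f(s),\mu f)\in\Phi$ for all non-terminal $s\in\mathsf{Inv}$ and $\mu\in\mathrm{Act}(s)$. The rule is *sound* if every finitely branching system with a certificate is AST. It is *normalized* if $y\ge1$ for all $(y,z)\in\Phi$.

A *leak* consists of vectors $y^n$ and numbers $p_n\in(0,1]$ with $(y^n,p_ny^{n+1})\in\Phi$ and $\prod p_n>0$. A sound rule has no leak. Otherwise it would certify the chain that moves from $n$ to $n+1$ with probability $p_n$ and halts with probability $1-p_n$.

In logarithmic coordinates, the absence of leaks leads to the following abstraction.

**Definition 4.2.** A *cost relation* is a family of relations $\to_\delta$ on $[0,\infty)^k$, for $\delta\ge0$, such that:

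- **(C1)** If $y\to_\delta z$, $\theta\ge0$ and $0\le z'\le z+\theta$, then $y\to_{\delta+\theta}z'$.
- **(C2)** No infinite chain $y^0\to_{\delta_0}y^1\to_{\delta_1}\cdots$ has $\sum\delta_n<\infty$.

For $1\le\ell\le\infty$, write $y\to^\ell_\delta z$ if a non-empty finite chain of at most $\ell$ steps leads from $y$ to $z$ at total cost at most $\delta$. This is again a cost relation.

### 4.2 Growth Bounds

Fix a cost relation. We show that a point with a very cheap loop must be large, and that in two dimensions points cannot grow arbitrarily fast.

**Lemma 4.3.** *For every $R$ there is $\eta_0(R)>0$ such that no $y$ with $|y|\le R$ satisfies $y\to_{\eta_0(R)}y$.*

*Proof.* Otherwise there is a bounded sequence with $y^n\to_{2^{-n}}y^n$. Pass to a subsequence with $\sum|y^{n+1}-y^n|<\infty$. By (C1), it forms a chain of finite cost, contrary to (C2). ∎

For the rest of this subsection, $k=2$. The next lemma controls the larger coordinate while the smaller stays bounded.

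**Lemma 4.4.** *For every $a$ there are $\eta(a)>0$ and a non-decreasing function $B_a$, with $B_a(R)\ge R$, such that*
$$y\to_{\eta(a)}z\to_{\eta(a)}y\ \text{ and }\ \min z\le a\quad\Longrightarrow\quad|z|\le B_a(|y|).$$

*Proof.* Suppose this fails for $a$. For each $n$ there are then pairs $(y^{n,l},z^{n,l})_{l\ge0}$, related in both directions at cost $2^{-n}$, such that $y^{n,l}$ is bounded in $l$, $\min z^{n,l}\le a$, and $|z^{n,l}|\to\infty$ as $l\to\infty$.

Pass to subsequences, first in $l$ and then in $n$, and swap coordinates if necessary. We may assume that:

- $z_1^{n,l}\le a$, and $z_2^{n,l}\to\infty$ as $l\to\infty$;
- $|y^{n,l}-y^{n,0}|\le2^{-n}$ and $|z_1^{n,l}-z_1^{n,0}|\le2^{-n}$;
- the numbers $\Delta_n=|z_1^{n+1,0}-z_1^{n,0}|$ are summable.

For each $n$, choose $l$ with $z_2^{n,l}\ge z_2^{n+1,0}$. By (C1),
$$z^{n,0}\to_{2^{1-n}}y^{n,l}\to_{2^{1-n}+\Delta_n}z^{n+1,0}.$$
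This contradicts (C2). ∎

To control the smaller coordinate, we measure how high both coordinates can be raised at small cost.

**Lemma 4.5.** *There are $\varepsilon\in(0,1]$, $L\ge0$, a function $\beta:[0,\infty)^2\to[0,\infty)$, and a non-decreasing function $\Gamma$ with $\Gamma(R)\ge R$, with the following property. Suppose $y\to_\varepsilon y$, and $y\to_\varepsilon w$ for some $w$ with $\min w>L$. Then $\min y\le\beta(y)$, and $\beta(z)\le\Gamma(\beta(y))$ whenever $y\to_\varepsilon z$.*

*Proof.* For $x\in[0,\infty]^2$, define
$$H^\ell_\delta(x)=\sup\{\min z:\ y\le x,\ y\to^\ell_\delta z\},\qquad\sup\emptyset=0.$$
This is non-decreasing in $x$, $\ell$ and $\delta$.

For some $\delta_*\in(0,1]$, the function $H^\infty_{\delta_*}$ is finite at every finite point. Otherwise, take finite $x^n$ with $H^\infty_{2^{-n}}(x^n)=\infty$. Choose $y^n\le x^n$ that reaches a point $\ge x^{n+1}$ at cost $2^{-n}$. Then $y^n\to^\infty_{2^{-n}}y^{n+1}$, contrary to (C2).

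Consider the two *sides* $\{(a,\infty):a<\infty\}$ and $\{(\infty,a):a<\infty\}$. Call a side *$\ell$-open* if, for every $\delta>0$, the function $H^\ell_\delta$ is infinite somewhere on it. The set of $\ell$-open sides grows with $\ell$. Fix a finite $\ell$ for which this set is the same at $\ell$ and $\ell+2$, and call these sides open.

Choose $\varepsilon\in(0,\delta_*/4]$ so that $H^{\ell+2}_{4\varepsilon}$ is finite on each side that is not open. Put
$$\alpha=H^\ell_\varepsilon,\qquad\beta=H^{\ell+1}_{3\varepsilon},\qquad\beta'=H^{\ell+2}_{4\varepsilon}.$$
If the first side is open, let $a_0$ be the least non-negative multiple of $\varepsilon$ with $\alpha(a_0,\infty)=\infty$. If $a_0>0$, require $L\ge\alpha(a_0-\varepsilon,\infty)$. Impose the symmetric requirement for the second side, and fix such an $L$.

Let $y$ satisfy the hypotheses. Its loop gives $\min y\le\beta(y)$. If $y\to_\varepsilon z$, then (C1) gives $\beta(z)\le\beta'(y)$. It remains to show that a bound on $\beta(y)$ gives a bound on $\beta'(y)$. By symmetry, assume $y_1\le y_2$.

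*The first side is not open.* Then $\beta'(y)\le\beta'(\beta(y),\infty)<\infty$, which is a bound of the required form.

*The first side is open.* Since $\alpha(y)\ge\min w>L$, we have $y_1>a_0-\varepsilon$. The loop at $y$ and (C1) give $y\to_{2\varepsilon}y'$ for every $y'\le(a_0,y_2)$. Hence $\beta(y)\ge\alpha(a_0,y_2)$. The right side tends to $\alpha(a_0,\infty)=\infty$ as $y_2\to\infty$. A bound on $\beta(y)$ therefore bounds $y_2$, and so bounds $\beta'(y)\le\beta'(y_2,y_2)$. ∎

Given positive integers $N_0,N_1,\dots$, call $\gamma:[0,\infty)\to[0,\infty)^2$ an *$N$-curve* if, for all sufficiently large $u$ and all $v\in[0,u+1]$,
$$\gamma(u)\to_\delta\gamma(v),\qquad\text{where }\ \delta=2(v-u)^++2/N_{\lfloor u\rfloor}.\tag{3}$$

**Proposition 4.6.** *There is a sequence $N^*$ such that no $N$-curve exists if $N_t\ge N_t^*$ for all large $t$.*

*Proof.* Parenthesized exponents denote iteration. Define
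$$A_t=\Gamma^{(\lceil4(t+1)/\varepsilon\rceil)}(t),\qquad C_t=B_{A_t}^{(\lceil4/\eta(A_t)\rceil)},\qquad R_t=(C_{t-1}\circ\cdots\circ C_0)(t).$$
Choose integers $N^*_t\ge\max\{4/\varepsilon,\ 4/\eta(A_t),\ 2/\eta_0(R_t)\}$. These depend only on the cost relation. Suppose $\gamma$ is an $N$-curve, with $N_t\geq N_t^*$ for large $t$.

First we show that $\min\gamma(u)\le A_t$ on $[t,t+1]$ for all large $t$. This is clear if $\min\gamma$ never exceeds $L$. Otherwise, (3) shows that $\gamma(u)$ satisfies the hypotheses of Lemma 4.5 for all $u$ from some $u_0$ on. We may also assume that $\gamma(u)\to_\varepsilon\gamma(v)$ whenever $u_0\le u\le v\le u+\varepsilon/4$. Iterating the lemma gives the bound once $t\ge\max\{u_0,\beta(\gamma(u_0))\}$.

Next, divide $[t,t+1]$ into $\lceil4/\eta(A_t)\rceil$ equal pieces. For large $t$, the values of $\gamma$ at the ends of each piece are related in both directions at cost $\eta(A_t)$. Lemma 4.4 gives $|\gamma(t+1)|\le C_t(|\gamma(t)|)$ for all $t$ from some $t_0$ on.

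Each $C_j$ is non-decreasing and at least the identity. Hence $|\gamma(t)|\le R_t$ once $t\ge\max\{t_0,|\gamma(t_0)|\}$. But for large $t$, (3) gives $\gamma(t)$ a loop of cost $2/N_t\le\eta_0(R_t)$. This contradicts Lemma 4.3. ∎

### 4.3 Counterexamples to Completeness

We now build AST systems whose certificates would be $N$-curves. The *grid* of $N$ consists of the numbers $t+i/N_t$ with $t\in\mathbb N$ and $0\le i<N_t$. Let $\bar u$ be the largest grid point $\le u$. Then
$$(\bar v-\bar u)^+\le(v-u)^++1/N_{\lfloor u\rfloor}.\tag{4}$$

A system is AST if the one-step halting probabilities have infinite sum along every non-terminating run. This follows from Lemma 2.1 with $Y_n=\mathbf 1[X_n\ne\bot]$. We may also take $k=2$ in place of $k\le2$, by adding an unconstrained coordinate.

**Proof of Theorem B(1).** *The system.* The non-terminal states of $\mathcal L_N$ are the grid points, and the initial state is $0$. At $u$, write $M=N_{\lfloor u\rfloor}$. The scheduler picks grid points $v\le u+2$ and $v_1,v_2\le u$, and a weight $w\in\{0,1/M,\dots,1\}$. The system survives with probability
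$$p=\frac1{1+(v-u)^++1/M}.$$
If it survives, it moves to $v,v_1,v_2$ with probabilities proportional to $1,\ w/2,\ w/2$.

On a bounded non-terminating run, the terms $1/M$ have infinite sum. On an unbounded run, the terms $(v-u)^+$ do. In both cases $\sum(1-p)=\infty$, so $\mathcal L_N$ is AST.

*The cost relations.* For $I\subseteq\{1,2\}$, let $\Phi_I$ consist of the pairs that belong to $\Phi$ after the coordinates in $I$ are set to zero. This is a sound drift rule. For $b\in\{1,\frac12,\frac13,\dots\}$, write $\hat x=b(e^x-1)$. Define $x\to_\delta x'$ to mean that
$$\bigl(\hat x,\ e^{-2(\delta+\theta)}\hat x''\bigr)\in\Phi_I\quad\text{whenever }0\le\theta\le1-\delta\text{ and }0\le x''\le x'+\theta.$$
Property (C1) holds by construction. Property (C2) holds because a tail of a finite-cost chain would give a leak.

There are countably many pairs $(I,b)$. Choose $N$ to eventually dominate each of the corresponding sequences $N^*$.

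*No certificate exists.* Suppose $f$ is a $\Phi$-certificate for $\mathcal L_N$. All grid points are reachable, so they belong to its invariant. Let $I$ be the set of coordinates on which $f$ vanishes identically, and replace those coordinates by $1$. This gives a $\Phi_I$-certificate. Fix states $v_1,v_2$ and a value $b$ with $f_i(v_i)\ge2b$ for $i=1,2$.

We claim that $\gamma(u)=\log(1+f(\bar u)/b)$ is an $N$-curve. Take $u\ge v_1,v_2$ and $v\le u+1$, and let $\delta$ be as in (3). Let $0\le\theta\le1-\delta$ and $x''\le\gamma(v)+\theta$. Since $e^\theta-1\le\theta e^\theta$,
$$\hat x''\le e^\theta\bigl(f(\bar v)+\theta b\bigr).$$
At $\bar u$, pick the targets $\bar v,v_1,v_2$ and a weight $w\in[\theta,\theta+1/M]$. Then $w\le\theta+\delta$, and (4) gives $p\ge e^{-\delta}$. The resulting distribution satisfies
$$\mu f\ \ge\ \frac p{1+w}\bigl(f(\bar v)+wb\bigr)\ \ge\ e^{-\delta-w-\theta}\hat x''\ \ge\ e^{-2(\delta+\theta)}\hat x''.$$
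This proves (3) and contradicts Proposition 4.6.

*Computability.* Suppose $\Phi$ is semialgebraic over $\mathbb Q$. For fixed $I$, $b$ and finite $\ell$, the relation $x\to^\ell_\delta x'$ is first-order over the real field in the variables $e^x,e^{x'},e^\delta$. The properties required of the constants in Lemmas 4.3–4.5 are therefore first-order too. Here the existence of $B_a$ or $\Gamma$ is expressed by saying that for every bound on the input there is a bound on the output.

These properties are decidable by Tarski's theorem [13]. The real constants can be taken to be logarithms of rationals, so a search finds them together with $\ell$. The same search evaluates the bounding functions at arguments rounded up to logarithms of integers. Thus $N^*$ is computable uniformly in $(I,b)$, and $N$ can be taken computable. ∎

For normalized rules a simpler program suffices. Here $g:\mathbb N\to(0,\frac12]\cap\mathbb Q$ is a parameter, and `*` is a demonic choice.

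```
n := 0
while true:
    with probability g(n): exit; otherwise: n := n + 1
    while n > 0 and *: n := n - 1
```

A non-terminating run visits the outer loop head either with one value of $n$ infinitely often, or with every value. So the program is AST whenever $\sum g(n)=\infty$.

**Proof of Theorem B(2).** We use only that $\Phi$ is normalized and has no leak. Define $x\to_\delta x'$ by $(e^x,e^{x'-\delta})\in\Phi$. This is a cost relation, and we work with $\to^\infty$.

Given a certificate $f$, let $x^n\geq 0$ be the value of $\log f$ at the outer loop head with counter $n$. A step taken with probability $p$ costs at most $-\log p$, and $-\log(1-g)\le2g$. Therefore
$$x^n\to^\infty_{2g(n)}x^{n'}\qquad\text{for all }n'\le n+1.\tag{5}$$

*Two functions.* Take $N=N^*$ for $\to^\infty$. List the grid points in increasing order, and let $g(n)$ be the gap after the $n$th point. Then $\sum g(n)=\infty$. Put $\gamma(u)=x^n$ when $\bar u$ is the $n$th grid point. By (4) and (5), $\gamma$ is an $N$-curve, which is impossible.

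*Convex rules.* We use induction on $k$. For $k=0$, a rule without leaks is empty and certifies nothing. For $k\geq1$ there are two cases.

Suppose first that $|z|\le C|y|$ throughout $\Phi$, for some $C$. The loop head with counter $n$ is reached in $O(n)$ steps, each of probability at least $\frac12$. Each step multiplies $|f|$ by at most $2C$, so $|x^n|\le n^2$ for large $n$. Choose $g(n)=\frac12$ for even $n$, and $2g(n)\le\eta_0(n^2)$ for odd $n$. The program is AST, and (5) with $n'=n$ contradicts Lemma 4.3.

Otherwise, $z_i/|y|$ is unbounded on $\Phi$ for some $i$. Delete coordinate $i$ from both vectors to obtain a convex normalized rule $\Phi'$. Every $\Phi$-certificate projects to a $\Phi'$-certificate. By induction, it suffices to show that $\Phi'$ has no leak.

A leak of $\Phi'$ lifts to pairs $(y^n,z^n)\in\Phi$ with $z^n_j=p_ny_j^{n+1}$ for $j\ne i$. Choose $(v^n,w^n)\in\Phi$ so that $\lambda_n=2^{-n-1}/|v^n|$ satisfies $\lambda_nw_i^n\ge2y_i^{n+1}$. By convexity,
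$$(\tilde y^n,\tilde z^n)=(1-\lambda_n)(y^n,z^n)+\lambda_n(v^n,w^n)\in\Phi.$$
Normalization gives $\lambda_n\le2^{-n-1}$ and $\tilde y^n\le(1+2^{-n-1})y^n$. Hence, in every coordinate including $i$,
$$\tilde z^n\ \ge\ p_n\,\frac{1-2^{-n-1}}{1+2^{-n-2}}\ \tilde y^{n+1}.$$
The coefficients have positive product. So $\Phi$ has a leak, a contradiction. ∎

## 5 Discussion: Translations and Limits

#### From Lexicographic Certificates

A two-component lexicographic ranking supermartingale $(L_1,L_2)$ gives the certificate $(1,\,2+L_1,\,2+L_2)$ for Rule 1. Only the index $0$ is ever active.

#### To the Rule of Majumdar and Sathiyanarayana

Take $V$ from Lemma 3.2 and $U(s)=\min\{n:h_n(s)<1\}$. Under every available distribution, $U$ decreases with positive probability. The sublevel sets of $V$ are finite, so the global bounds of [8] hold. This recovers their qualitative completeness theorem, now with computable rational certificates.

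#### What Remains Open

Theorem B concerns rules that bound expectations. We do not know whether two functions suffice for a semialgebraic rule that may inspect the whole distribution of successor values. In Theorem B(2), we do not claim that $g$ is computable. Theorem 3.5 provides measurable certificates, but does not address their definability in an assertion language.
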